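\documentclass{lmcs}
\pdfoutput=1

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\yoneda}{\mathbf{y}}
\newcommand{\Onn}{\Omega_{\neg\neg}}
\newcommand{\Opi}{\Omega_{\Pi^0_1}}

\begin{document}

\title[Classifying stable h-propositions levelwise]{A levelwise construction of the classifier for double negation stable h-propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Swan's theorem that a classifier for double negation stable propositions in the metatheory yields a classifier for double negation stable h-propositions in cubical sets. The negation of a fibration can be computed one fibre at a time, and so the classifying map can be written down directly. The proof is constructive and does not use closure of fibrations under dependent products, or any other closure property. The same construction applies to weakly \(\Pi^0_1\) h-propositions.
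\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Cubical set models of homotopy type theory \cite{cchm, abcfhl} can be built in a constructive metatheory, and one can ask how their h-propositions compare with the propositions of that metatheory. In general the two differ: for instance, Uemura \cite{uemura} refuted a form of propositional resizing in cubical assemblies. Swan \cite[Theorem 4.3]{swan} showed that they agree on the \(\neg\neg\)-stable part. If a set \(\Onn\) classifies the \(\neg\neg\)-stable propositions, then the constant presheaf \(\Delta\Onn\) classifies the \(\neg\neg\)-stable h-propositions. He has applied this to the Dedekind reals, to extended Church's thesis \cite[Sections 5 and 6]{swan} and to synthetic Turing reducibility \cite{oracle}.

Swan's proof, the only one known to us, goes through a theory of monic fibrations. An h-proposition is replaced by its double negation, which is a monic fibration because dependent products preserve fibrations. The naturality squares of a monic fibration are shown to be pullbacks, so that a classifying map on its points extends to all levels. To obtain the map on points, one shows that taking global sections commutes with negation. Finally, the classifier is itself stable because \(\Delta\) preserves dependent products. These steps are, in order, Lemma 4.1, Lemmas 3.7 and 3.8, Theorem 3.9, Lemma 4.2 and Proposition 2.4 of \cite{swan}.

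We will instead apply the lifting property to the given fibration, and only then negate, in the metatheory. The classifying map of \(X \to Y\) sends a cube \(y\) of \(Y\) to the truth value of ``the fibre over \(y\) is not empty''. One lifting problem shows that this value is unchanged by restricting \(y\). This invariance is exactly the naturality of the map, and it also identifies the classified subobject as the double negation of \(X\). We need no theory of monic fibrations, and we never have to know that a negation is a fibration.

The geometric input is familiar. Kapulkin and Lumsdaine \cite[Lemma 3]{kl}, working classically, observe that the simplices with empty fibre under a Kan fibration form a subobject, on their way to proving excluded middle in the simplicial model. Our Lemma~\ref{lem:invariance} is a constructive version of their observation, and its lifting problem is the one Swan uses for monomorphisms in \cite[Lemma 3.7]{swan}. Deducing naturality from uniqueness of classifying maps is also an idea from \cite{swan}. Our contribution is to notice that the observation, together with the usual formula for negation in presheaves, already gives the whole theorem.

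\section{Review of presheaves and fibrations}
\label{sec:review}

We work in the generality of \cite[Section 4]{swan}. Our metatheory is extensional type theory, viewed as the internal language of a locally cartesian closed category with an initial object. We call its types \emph{sets}, and those with at most one element \emph{propositions}. For any set \(A\), the set \(\neg A := (A \to 0)\) is a proposition. We write \(A \leftrightarrow B\) when there are functions in both directions.

Fix a category \(\CC\) in the metatheory, with terminal object \(1\). A \emph{vertex} of an object \(c\) is a map \(1 \to c\). For a presheaf \(Y\), we write \(ys\) for the restriction of \(y \in Y(c)\) along \(s : d \to c\). For a map of presheaves \(f : X \to Y\), the \emph{fibre} over \(y \in Y(c)\) is the set
\[
  X_y := \{ x \in X(c) \mid f(x) = y \}.
\]
We suppose given a class of maps of presheaves, called \emph{fibrations}, and assume that the following hold in the metatheory.
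\begin{enumerate}
\item \label{it:vertex} Each object of \(\CC\) has a vertex.
\item \label{it:lift} If \(X \to Y\) is a fibration, then for each \(y \in Y(c)\) and each vertex \(v\) of \(c\), if \(X_{yv}\) has an element then so does \(X_y\).
\end{enumerate}

\noindent
In \cite[Sections 3 and 4]{swan} it is assumed, among other things, that (\ref{it:vertex}) holds and that each \(\yoneda v\) lifts against fibrations. This implies (\ref{it:lift}): by the Yoneda lemma an element \(x \in X_{yv}\) is a commutative square as below, and a filler is an element of \(X_y\).
\begin{displaymath}
  \begin{tikzcd}
    \yoneda 1 \ar[r, "x"] \ar[d, swap, "\yoneda v"] & X \ar[d] \\
    \yoneda c \ar[r, swap, "y"] \ar[ur, dotted] & Y
  \end{tikzcd}
\end{displaymath}

\begin{exa}
  For the cubical sets of \cite[Section 2]{swan}, the objects of \(\CC\) are the powers of an object \(I\) that has a vertex \(\delta\), and Kan fibrations lift against \(\yoneda(e \times I^k)\) for every vertex \(e\) of \(I\). Then \((\delta, \ldots, \delta)\) is a vertex of \(I^n\). Any vertex of \(I^n\) is a composite \(1 \to I \to \cdots \to I^n\) of maps of the form \(e \times I^k\), so lifting \(n\) times gives (\ref{it:lift}). Simplicial sets are another example, since the maps \(\Delta^0 \to \Delta^n\) are anodyne.
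\end{exa}

\noindent
To distinguish it from negation of sets, we write \(\neg_Y X\) for the exponential \(0^X\) in presheaves over \(Y\). An element of \(\neg_Y X\) over \(y \in Y(c)\) is a map \(\yoneda c \times_Y X \to 0\), and the elements of \(\yoneda c \times_Y X\) are the pairs \((s, x)\) with \(s : d \to c\) and \(x \in X_{ys}\). This gives the usual forcing clause for negation (see e.g.\ \cite[Section VI.7]{mm}):
\begin{equation}
  \label{eq:neg}
  (\neg_Y X)_y \;\cong\; \prod_{d} \prod_{s : d \to c} \neg X_{ys}.
\end{equation}
The right hand side is a proposition, so \(\neg_Y X\) is a subobject of \(Y\). There is always a map \(X \to \neg_Y \neg_Y X\) over \(Y\), and \(X \to Y\) is \emph{\(\neg\neg\)-stable} when there is also one in the other direction.

An \emph{h-proposition} is a fibration \(X \to Y\) for which the two projections \(X \times_Y X \to X\) are homotopic over \(Y\). Any two maps into \(X\) over \(Y\) with the same domain are then homotopic. Hence \(X\) is homotopy equivalent over \(Y\) to a subobject \(M\) of \(Y\) as soon as there are maps both ways over \(Y\): the composite on \(M\) is the identity, and the composite on \(X\) is homotopic to the identity.

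\begin{defi}
  Let \(m : 1 \to \Onn\) be a map of sets, and write \([p]\) for its fibre over \(p\). It is a \emph{classifier for \(\neg\neg\)-stable propositions} if \(\neg\neg[p] \to [p]\) for all \(p\), and for every family \((P_a)_{a \in A}\) of \(\neg\neg\)-stable propositions there is exactly one function \(\chi : A \to \Onn\) with \([\chi(a)] \leftrightarrow P_a\) for all \(a\).
\end{defi}

\noindent
We write \(\Delta A\) for the constant presheaf on a set \(A\). A map \(\chi : Y \to \Delta\Onn\) is the same as a function \(\sum_c Y(c) \to \Onn\) satisfying \(\chi(ys) = \chi(y)\). We write \([\chi]\) for the pullback of \(\Delta m\) along \(\chi\). This is the subobject of \(Y\) whose fibre over \(y\) is \([\chi(y)]\).

\section{\texorpdfstring{Classifying \(\neg\neg\)-stable}{Classifying double negation stable} h-propositions}
\label{sec:main}

We will consider maps \(X \to Y\) for which emptiness of fibres is invariant under restriction:
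\begin{equation}
  \label{eq:inv}
  \neg X_y \leftrightarrow \neg X_{ys}
  \qquad \text{for all } y \in Y(c) \text{ and } s : d \to c. \tag{\(\ast\)}
\end{equation}

\begin{lem}
  \label{lem:invariance}
  Every fibration satisfies \eqref{eq:inv}.
\end{lem}

\begin{proof}
  An element of \(X_y\) restricts to an element of \(X_{ys}\). Conversely, take a vertex \(v\) of \(d\). An element of \(X_{ys}\) restricts to an element of \(X_{ysv}\), and \(sv\) is a vertex of \(c\), so \(X_y\) has an element by assumption (\ref{it:lift}).
\end{proof}

\noindent
Since \eqref{eq:inv} is a proposition, the vertices and lifts in this proof need only exist. No choice of them is required.

\begin{lem}
  \label{lem:levelwise}
  If \(X \to Y\) satisfies \eqref{eq:inv}, then \((\neg_Y \neg_Y X)_y \leftrightarrow \neg\neg X_y\) for all \(y\).
\end{lem}

\begin{proof}
  By \eqref{eq:inv}, each factor of the product in \eqref{eq:neg} is equivalent to the factor at \(s = 1_c\). So \((\neg_Y X)_y \leftrightarrow \neg X_y\). It follows that \(\neg_Y X \to Y\) also satisfies \eqref{eq:inv}, and we apply the same argument to it.
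\end{proof}

\begin{thm}[Swan]
  \label{thm:main}
  Let \(m : 1 \to \Onn\) be a classifier for \(\neg\neg\)-stable propositions. Then the monomorphism \(\Delta m\) is a homotopy classifier for \(\neg\neg\)-stable h-propositions. That is, \(\Delta m\) is \(\neg\neg\)-stable, and every \(\neg\neg\)-stable h-proposition \(X \to Y\) is homotopy equivalent over \(Y\) to \([\chi]\) for a unique \(\chi : Y \to \Delta\Onn\).
\end{thm}

\begin{proof}
  The propositions \(\neg\neg X_y\) are \(\neg\neg\)-stable, so there is a unique function \(\chi : \sum_c Y(c) \to \Onn\) with
  \begin{equation}
    \label{eq:chi}
    [\chi(y)] \leftrightarrow \neg\neg X_y.
  \end{equation}
  By Lemma~\ref{lem:invariance}, the functions \((y, s) \mapsto \chi(ys)\) and \((y, s) \mapsto \chi(y)\) classify the same family, so they are equal. Hence \(\chi\) is a map \(Y \to \Delta\Onn\). By Lemma~\ref{lem:levelwise}, \([\chi]\) and \(\neg_Y \neg_Y X\) are the same subobject of \(Y\). As \(X\) is \(\neg\neg\)-stable, it has maps to and from this subobject over \(Y\), and as \(X\) is an h-proposition, these form a homotopy equivalence.

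  For uniqueness, suppose that \(X\) is equivalent over \(Y\) to \([\psi]\). Taking fibres gives \([\psi(y)] \leftrightarrow X_y\). Therefore \([\psi(y)] \leftrightarrow \neg\neg[\psi(y)] \leftrightarrow \neg\neg X_y\), and so \(\psi = \chi\).

  Finally, \(\Delta m\) satisfies \eqref{eq:inv} because all restriction maps involved are identities. By Lemma~\ref{lem:levelwise}, the fibre of its double negation over \(p\) is equivalent to \(\neg\neg[p]\), and so to \([p]\). Thus the subobject \(\Delta m\) is equal to its double negation.
\end{proof}

\noindent
In cubical sets any map between constant presheaves is a Kan fibration, since an open box there is filled by degenerating its base. Hence \(\Delta m\) and all of its pullbacks are themselves \(\neg\neg\)-stable h-propositions. Since the theorem holds over an arbitrary base, it also gives the corresponding statement inside the model.

\begin{cor}
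  In a cubical set model, let \(U\) be a univalent universe containing the family \(\Delta m\), and let \(S\) be the type of \(\neg\neg\)-stable h-propositions in \(U\). Then the map \(e : \Delta\Onn \to S\) naming this family is an equivalence.
\end{cor}

\begin{proof}
  Let \(\chi : S \to \Delta\Onn\) classify the generic family over \(S\). That family is equivalent to \([\chi]\), so \(e \circ \chi\) is homotopic to the identity by univalence. Both \(\chi \circ e\) and the identity classify \(\Delta m\), so they are equal.
\end{proof}

\section{\texorpdfstring{The weakly \(\Pi^0_1\) case}{The weakly Pi01 case}}
\label{sec:pi01}

Theorem~\ref{thm:main} has a predicative companion \cite[Theorem 7.9]{swan}, which Swan uses to construct the Dedekind reals without \(\Onn\). We now show that formula \eqref{eq:chi} gives this classifier too. Nothing in the previous sections depends on this one.

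We work in cubical sets, over a metatheory that also has natural numbers, disjoint sums and propositional truncation. As usual, the model interprets dependent products, the empty type and binary sums by the corresponding presheaves, and the natural numbers by \(\Delta\NN\). Its truncation \(\|-\|\) commutes with pullback, and a map over the base from a fibration \(W\) to an h-proposition induces one from \(\|W\|\). We assume that at least one of the following holds.
\begin{enumerate}
\item[(a)] The metatheory satisfies countable choice.
\item[(b)] For each family of sets \((A_z)_{z \in Z}\), the \emph{codiscrete} presheaf over \(\Delta Z\), whose fibre over \(z\) at level \(c\) is the set of functions \(\CC(1, c) \to A_z\), is an h-proposition.
\end{enumerate}
Uemura \cite[Section 4.5]{uemura} proves (b) when the cofibrations are the levelwise decidable monomorphisms and the only vertices of \(I\) are its two distinct endpoints. Swan's theorem rests on (b), and in that case the next lemma is his application of Uemura's technique \cite[Theorem 2.6]{swan}. Case (a) is an alternative that asks nothing of the cofibrations.

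\begin{lem}
  \label{lem:sequence}
  Let \(W \to Y \times \Delta\NN\) be a fibration such that \(\|W\|\) has a section. For each \(y \in Y(1)\) there merely exists an element of \(\prod_{n \in \NN} W_{(y, n)}\).
\end{lem}

\begin{proof}
  Put \(Z := Y(1) \times \NN\) and let \(W'\) be the pullback of \(W\) along the canonical map \(\Delta Z \to Y \times \Delta\NN\). Then \(\|W'\|\) has a section, and hence so does any h-proposition over \(\Delta Z\) that receives a map from \(W'\). If \(w \in W'(c)\) lies over \(z\), then \(wv \in W_z\) for every vertex \(v\) of \(c\).

  In case (a), let \(Z' \subseteq Z\) consist of those \(z\) for which \(W_z\) is merely inhabited. Then \(W'\) maps to the monic fibration \(\Delta Z' \to \Delta Z\), so \(Z' = Z\), and we apply countable choice. In case (b), \(w \mapsto (v \mapsto wv)\) maps \(W'\) to the codiscrete presheaf on \((W_z)_{z \in Z}\). A section of the latter, evaluated at level \(1\), is an element of \(\prod_{z \in Z} W_z\).
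\end{proof}

\begin{defi}[{\cite[Definition 7.4]{swan}}]
  We call an h-proposition \(X \to Y\) \emph{weakly \(\Pi^0_1\)} when, for some h-proposition \(R \to Y \times \Delta\NN\), the model has terms of the types \(\prod_{n : \NN} \| R(n) + \neg X \|\) and \(X \leftrightarrow \prod_{n : \NN} R(n)\) in context \(Y\).
\end{defi}

\begin{thm}
  Let \(m : 1 \to \Opi\) be a map of sets, with fibres \([q]\). Suppose that \([q] \leftrightarrow [q']\) implies \(q = q'\), and that for every \(g : \NN \to 2\) there is \(q\) with \([q] \leftrightarrow \prod_n g(n) = 0\). Then every weakly \(\Pi^0_1\) h-proposition \(X \to Y\) is homotopy equivalent over \(Y\) to a pullback of \(\Delta m\).
\end{thm}

\begin{proof}
  Inside the model, \(\neg\neg X\) excludes the summand \(\neg X\), so it implies every \(R(n)\) and hence \(X\). Thus \(X\) is \(\neg\neg\)-stable.

  Let \(y \in Y(1)\). By Lemma~\ref{lem:sequence} there exists a sequence \(w_n \in R_{(y, n)} + (\neg_Y X)_y\). Put \(g(n) := 0\) if \(w_n\) is in the left summand and \(g(n) := 1\) otherwise. If \(g(n) = 1\) then \(X_y\) is empty by \eqref{eq:neg}, so \(\neg\neg X_y\) implies that \(g\) is constantly \(0\). Conversely, if \(g\) is constantly \(0\), then \(w\) is a function \(\NN \to R(1)\), which corresponds to a map \(\Delta\NN \to R\) over \(y \times \Delta\NN\). This is an element over \(y\) of the dependent product of \(R\), and it yields an element of \(X_y\).

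  Hence there is \(q\) with \([q] \leftrightarrow \neg\neg X_y\). By Lemma~\ref{lem:invariance}, applied to a vertex, the same is true for \(y\) at any level. Since \(q\) is unique, we obtain a function \(\chi : \sum_c Y(c) \to \Opi\) satisfying \eqref{eq:chi}. It is natural by Lemma~\ref{lem:invariance}, and by Lemma~\ref{lem:levelwise} it classifies \(\neg_Y \neg_Y X\), which is equivalent to \(X\).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The double negation of a fibration depends only on which of its fibres are empty, and the emptiness of the fibre over a cube can be tested at any one vertex. We have seen that this is enough to classify the \(\neg\neg\)-stable h-propositions. Of the hypotheses in \cite[Section 4]{swan}, the proof of Theorem~\ref{thm:main} does without factorisations, the fibrancy of the maps \(0 \to Y\), and the preservation of fibrations by dependent products. The classifier obtained is the same object as Swan's, so his applications to the Dedekind reals and to extended Church's thesis, which we have not reproved, can use it unchanged.

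\end{document}
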